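\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\gW}{\mathbb W}
\newcommand{\sW}{\mathsf W}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title[Vertex operators on semi-infinite flags]
{Vertex operators on the coordinate ring of semi-infinite flags: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

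\begin{abstract}
Feigin and Makedonskyi proved that the homogeneous coordinate ring of the semi-infinite flag variety of type $ADE$ is a $P/Q$-graded vertex operator algebra generated by the dual fundamental local Weyl modules, and they expressed its multiplication through level one vertex operators. We give a short proof. We write the generating fields directly on the ring and read off the axioms from one product formula. This step uses no affine Lie algebra and works in every type. A single matrix coefficient then identifies the result with the associated graded of the lattice vertex algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fg$ be a simply-laced simple Lie algebra over $\bC$, with weight lattice $P$, root lattice $Q$ and dominant cone $P_+$. This note concerns two algebras attached to $\fg$. The first is the sum $\bL$ of the irreducible integrable level one modules over the affine Lie algebra $\widehat\fg$. It is the lattice vertex operator algebra (VOA) of $P$. Its fields may contain fractional powers of the variable, governed by a grading by $P/Q$ \cite{FK,DL,BK}.

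The second comes from the current algebra $\fg[t]$. Each $\la\in P_+$ defines a global Weyl module $\gW_\la$ and a finite-dimensional quotient $W_\la$, the local Weyl module \cite{CP}. The sum $\gW^*=\bigoplus_\la\gW_\la^*$ is a commutative ring, namely the homogeneous coordinate ring of the semi-infinite flag variety \cite{BF,Kat}.

Cherednik and Feigin \cite{CF} related the characters of these two algebras. Kato and Loktev \cite{KL} showed that thick Demazure modules filter $\bL$ with global Weyl modules as subquotients. Feigin and Makedonskyi studied the dual filtration, whose term $F_\la$ is the largest $\fg[t]$-submodule of $\bL$ with all weights at most $\la$. Their main result is \cite[Theorem 4.14]{FM2}, which is statement (i) below. Statements (ii)--(iv), from the same section, describe the structure in (i).

\begin{enumerate}
\item[(i)] The ring $\gW^*$ is a $P/Q$-graded VOA, generated by the fields $Y(A,z)$ with $A\in W^*_{\om_i}$, where $\om_i$ runs over the fundamental weights.
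\item[(ii)] One has $(F_\la)_{(n)}F_\mu\subset F_{\la+\mu}$, and the VOA in (i) is $\gr\bL$.
\item[(iii)] The filtration $F_\la$ equals the filtration $G_\la$ obtained by applying modes of lifts $\tilde A\in\bL$ of the generators to the vacuum.
\item[(iv)] Products in the ring $\gW^*$ are given by the coefficients of
\[
\prod_{k<l}(z_k-z_l)^{-(\om_{i_k},\om_{i_l})}\;Y(\tilde A^1,z_1)\cdots Y(\tilde A^s,z_s)\vac .
\]
\end{enumerate}

The proof in \cite{FM2} is the only one we know of. It starts from the coefficients in (iv) and uses them to define a map on a tensor product of fundamental modules. One then has to check that the lifts do not matter, that negative powers of the $z_k$ fall into lower terms of the filtration, that the map is equivariant, and that its image is large enough.

We start from the ring instead. It carries natural derivations $\pa$ and $\rho_n(h)$, where $h$ lies in the Cartan subalgebra. We define the generating fields by
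\[
B\longmapsto z^{(\om_i,\mu)}\,(e^{z\pa}A)\cdot\exp\Bigl(-\sum_{n>0}\rho_n(\om_i)\frac{z^{-n}}n\Bigr)B,
\]
where $A$ has degree $\om_i$ and $B$ has degree $\mu$. This gives (i) in about half a page, with no reference to $\bL$. For (ii)--(iv) we send $a\in F_\la$ to the functional $u\mapsto\langle e^\la|ua\rangle$ on $\mathrm U(\fg[t])$. One computation shows that this map turns lattice vertex operators into the fields above, and none of the four checks is needed.

Besides the standard theory of vertex algebras, we quote two results on Weyl modules. The first is Kato's theorem that the multiplication in $\gW^*$ is surjective, which \cite{FM2} also quotes. The second is an equality of graded dimensions. It replaces the Kato--Loktev theorem used in \cite{FM2} and is not needed for (i). Neither concerns vertex operators. No result of \cite{FM2} is used in our proofs.

Several ideas are borrowed. Our fields imitate those of Frenkel and Kac \cite{FK}, and twisting a commutative differential algebra in this way is an instance of Borcherds' bicharacter construction \cite{B}. Dual Weyl modules are treated as functions on the current group in \cite{FM1,FKM}. Passing to highest weight matrix coefficients is familiar from Popov's contraction of reductive group actions \cite{P}. The use of a character identity to turn an upper bound into an equality is suggested in \cite[\S0.2]{CF}; see also Kodera's free field argument in the appendix to \cite{KL}. The description of $F_\la$ by weights and the proof of Lemma \ref{filt} come from \cite{FM2}.

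Sections \ref{weyl} and \ref{voa} contain the background on Weyl modules and vertex algebras, and Section \ref{strategy} explains the idea. We prove (i) in Section \ref{direct} and (ii)--(iv) in Section \ref{compare}. Section \ref{pluecker} recovers the Pl\"ucker-type relations of \cite{FM2}.

\section{Weyl modules and the coordinate ring}\label{weyl}

\subsection{Simple Lie algebras}
Write $\fg=\fn_-\oplus\fh\oplus\fn$. For a positive root $\al$ let $e_\al,f_\al$ be the Chevalley generators, and write $e_i,f_i$ for those of the simple root $\al_i$. We identify $\fh$ with $\fh^*$ by the invariant form with $(\al,\al)=2$. Put $\la^*=-w_0\la$, where $w_0$ is the longest element of the Weyl group.

We write $\mu\le\la$ if $\la-\mu$ is a nonnegative integral combination of simple roots. If rational coefficients are allowed, as in \cite{FM2}, all statements and proofs below remain valid.

\subsection{Weyl modules}
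The $\fg[t]$-module $\gW_\la$ is generated by a vector $v_\la$ of weight $\la$ with the relations $\fn[t]v_\la=0$ and $f_\al^{(\la,\al)+1}v_\la=0$. It is a sum of finite-dimensional $\fg$-modules, and it is graded by powers of $t$. Its quotient by the relations $t\fh[t]v_\la=0$ is $W_\la$. Duals are always graded duals. The product on $\gW^*$ is dual to the maps
\[
\gW_{\la+\mu}\to\gW_\la\otimes\gW_\mu,\qquad v_{\la+\mu}\mapsto v_\la\otimes v_\mu .
\]

\begin{thm}[{\cite[Corollary 3.5]{Kat}}]\label{kato}
These maps are injective. Equivalently, $\gW^*_\la\cdot\gW^*_\mu=\gW^*_{\la+\mu}$.
\end{thm}

\subsection{The ring of functionals}
Let $\cU=\mathrm U(\fg[t])$, with coproduct $u\mapsto\sum u'\otimes u''$. The linear functionals on $\cU$ that vanish in large $t$-degrees form a commutative algebra and a $\fg[t]$-module:
\[
(AB)(u)=\sum A(u')B(u''),\qquad (xA)(u)=A(ux).
\]
For $\la\in P_+$ let $R_\la$ be the space of those $A$ for which
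\begin{equation}\label{R}
A(\fn_-[t]u)=0,\qquad A(hu)=(h,\la)A(u),\qquad A\bigl(e_\al^{(\la,\al)+1}u\bigr)=0
\end{equation}
for all $u\in\cU$, $h\in\fh$ and $\al>0$.

The module $\gW_{\la^*}$ is also generated by $v^-=w_0v_{\la^*}$, of weight $-\la$, with defining relations $\fn_-[t]v^-=0$ and $e_\al^{(\la,\al)+1}v^-=0$. Hence $\xi\mapsto\bigl(u\mapsto(u\xi)(v^-)\bigr)$ identifies the module $\gW^*_{\la^*}$ with $R_\la$, and the ring $\gW^*$ with $R=\bigoplus_\la R_\la$.

Let $D$ be the derivation $d/dt$ of $\cU$, and let $\tau_z=e^{zD}$ be the substitution $t\mapsto t+z$. Put
\[
(\pa A)(u)=A(Du),\qquad (\rho_n(h)A)(u)=A(ht^n\cdot u)\qquad(h\in\fh,\ n\ge0).
\]
These are derivations of the algebra of functionals. The operator $\pa$ preserves \eqref{R}, since $D$ kills $\fg$ and preserves $\fn_-[t]$. The operators $\rho_n(h)$ preserve $R_\la$ because they are dual to the usual right action of $\fh[t]$ on a global Weyl module \cite{CP}. They commute with one another, and $\rho_n(h)$ lowers the $t$-degree by $n$. The Leibniz rule gives $[\rho_n(h),\pa]=n\rho_{n-1}(h)$.

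Set $A(z)=e^{z\pa}A$, so that $A(z)(u)=A(\tau_zu)$. The dual local Weyl module $W^*_{\om_j^*}$ becomes
\[
\sW_j=\{A\in R_{\om_j}:\ \rho_n(h)A=0\text{ for all }h\in\fh,\ n>0\}.
\]
For $A\in\sW_j$, the coefficient of $z^m$ in $A(z)$ is the element called $A\otimes t^{-m}$ in \cite{FM2}.

\begin{lem}\label{fund}
{\rm(a)} If $A\in\sW_j$, then $\rho_n(h)A(z)=(h,\om_j)z^nA(z)$.

{\rm(b)} The coefficients of the series $A(z)$, $A\in\sW_j$, span $R_{\om_j}$.
\end{lem}

\begin{proof}
(a) We have $A(\tau_z(ht^n\cdot u))=A(h(t+z)^n\cdot\tau_zu)=(h,\om_j)z^nA(\tau_zu)$.

(b) Let $X=\rho_1(\al_j)$. By \eqref{R}, any $B\in R_{\om_j}$ vanishes on $e_i(f_it^n)u$ for $i\ne j$, and on $e_j^2(f_jt)(f_jt^n)u$. Moving the $f$'s to the left gives
\[
\rho_n(\al_i)B=0\quad(i\ne j),\qquad \rho_{n+1}(\al_j)B=X\rho_n(\al_j)B .
\]
So $\sW_j$ is the kernel of $X$ on $R_{\om_j}$. On this space $X$ is locally nilpotent and $[X,\pa]=1$. If $X^{m+1}B=0$, then $X^mB\in\sW_j$, and $X^m$ kills $B-\pa^mX^mB/m!$. Induction on $m$ gives $B\in\bC[\pa]\sW_j$.
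\end{proof}

\section{Generalities on graded vertex algebras}\label{voa}

\subsection{Definition and existence}
Let $V$ be a space graded by $P$ or by $P/Q$. A \emph{field} of degree $\la$ is a series of operators $\phi(z)$ with $\phi(z)V_\mu\subset z^{(\la,\mu)}V_{\la+\mu}((z))$. Put
\[
\iota_{z,w}(z-w)^n=z^n(1-w/z)^n,\qquad \iota_{w,z}(z-w)^n=e^{\pi\ii n}w^n(1-z/w)^n,
\]
both expanded by the binomial series. Fields $\phi,\psi$ of degrees $\la,\mu$ are \emph{local with factor $\nu(\la,\mu)$} if, for large $n\in\bZ-(\la,\mu)$,
\[
\iota_{z,w}(z-w)^n\,\phi(z)\psi(w)=\nu(\la,\mu)\,\iota_{w,z}(z-w)^n\,\psi(w)\phi(z).
\]
A product of $s$ fields applied to a vector is an iterated Laurent series in fractional powers of $z_1,\dots,z_s$. Multiplication by $\iota_{z_k,z_l}(z_k-z_l)^n$, $k<l$, is invertible on such series, and it does not change the span of the coefficients.

A \emph{graded VOA} structure on $V$ consists of a vector $\vac\in V_0$, an operator $T$ of degree zero with $T\vac=0$, and a linear degree-preserving map to fields, $a\mapsto Y(a,z)=\sum a_{(n)}z^{-n-1}$. One requires
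\[
Y(\vac,z)=\mathrm{id},\qquad Y(a,z)\vac=e^{zT}a,\qquad [T,Y(a,z)]=\pa_zY(a,z).
\]
The homogeneous fields $Y(a,z)$ must also be pairwise local, with a factor that depends only on their degrees and satisfies $\nu(\la,\mu)\nu(\mu,\la)=e^{2\pi\ii(\la,\mu)}$ and $\nu(\la,\la)=e^{\pi\ii(\la,\la)}$. As in \cite[Definition 2.4]{FM2}, no conformal vector is required. We use the standard existence theorem.

\begin{thm}[{\cite[\S\S3.2--3.3]{BK}}]\label{exist}
Let $V$ be $P$-graded, let $\vac\in V_0$, and let $T$ be an operator of degree zero with $T\vac=0$. Suppose that a family of homogeneous fields $\phi(z)$ has the following properties: $[T,\phi(z)]=\pa_z\phi(z)$; the fields are pairwise local with factor $e^{\pi\ii(\la,\mu)}$; the coefficients of their products applied to $\vac$ span $V$. Then the family extends to a $P$-graded VOA structure on $V$ with the same factor.
\end{thm}

The grading is reduced to $P/Q$ by a rescaling. Choose a bilinear form $\beta$ on $\fh$, integral on $Q$, with $\beta(x,y)+\beta(y,x)=(x,y)$. Let $\bar\la$ be a fixed representative of the class $\la+Q$, with $\bar0=0$. Put
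\[
\epsilon(\la,\mu)=e^{\pi\ii\,\beta(\la-2\bar\la,\,\mu)} .
\]
This is a character in $\mu$, and $\epsilon(0,\mu)=1$. Multiply $Y(a,z)b$ by $\epsilon(\la,\mu)$ for $a\in V_\la$ and $b\in V_\mu$. The axioms are preserved, and the locality factor becomes
\[
\nu(\la,\mu)=e^{\pi\ii(\la,\mu)}\frac{\epsilon(\la,\mu)}{\epsilon(\mu,\la)}=e^{2\pi\ii\,\beta(\bar\mu,\bar\la)} .
\]
It depends only on the classes of $\la$ and $\mu$, so the result is a $P/Q$-graded VOA. We call it the \emph{$\epsilon$-twist}.

\subsection{The lattice algebra and the Lie algebra action}
We recall the facts on $\bL$ from \cite{FK,DL,BK}. One has $\bL=S(t^{-1}\fh[t^{-1}])\otimes\bC[P]$, with $\vac=e^0$. The space of weight $\mu$ is the polynomial ring $S(t^{-1}\fh[t^{-1}])\otimes e^\mu$. The algebra $t\fh[t]$ acts on it by the partial derivatives and their linear combinations. The VOA structure is the $\epsilon$-twist of the $P$-graded lattice structure, so for $b$ of weight $\mu$
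\begin{equation}\label{FK}
Y(e^\la,z)b=\epsilon(\la,\mu)z^{(\la,\mu)}\exp\Bigl(\sum_{n>0}\la t^{-n}\frac{z^n}n\Bigr)\exp\Bigl(-\sum_{n>0}\la t^{n}\frac{z^{-n}}n\Bigr)e^\la b .
\end{equation}
The algebra $\widehat\fg$ acts by the modes of the vectors $e^{\pm\al}$ and $ht^{-1}$. The commutator formula reads
\begin{equation}\label{comm}
[xt^m,Y(a,z)]=Y\bigl(x(t+z)^m\cdot a,z\bigr),\qquad x\in\fg,\ m\ge0 .
\end{equation}
It contains no signs because $\nu(\al,\mu)=1$ and $\epsilon(\al+\la,\mu)=\epsilon(\al,\mu)\epsilon(\la,\mu)$ for $\al\in Q$. Other normalizations of $\bL$ in the literature change only the constants $\epsilon$.

The space $\bL$ is graded by conformal weight. The vector $e^\la$ has degree $(\la,\la)/2$, and $xt^m$ lowers the degree by $m$. The graded pieces are finite-dimensional, so every vector generates a finite-dimensional $\fg[t]$-module. Write $\dim_q$ for the graded dimension.

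\begin{thm}[\cite{CF,KL}]\label{char}
One has $\dim_q\bL=\sum_{\la\in P_+}q^{(\la,\la)/2}\dim_q\gW_\la$.
\end{thm}

This follows from the Cherednik--Feigin expansion of the theta function in $q$-Hermite polynomials, which are the characters of the modules $W_\la$ by \cite{S,I,FL}. It is also what the Kato--Loktev theorem gives on taking graded dimensions.

\section{The strategy}\label{strategy}

Regard $\bL$ as a commutative algebra. In \eqref{FK}, the first exponential together with $e^\la$ is multiplication by $e^{zT}e^\la$. The second is an exponential of derivations. The ring $R$ has both ingredients, with $\pa$ in place of $T$ and $\rho_n(h)$ in place of $ht^n$. By Lemma \ref{fund}(a), every element of $\sW_j$ behaves under these derivations as $e^{\om_j}$ does. So \eqref{FK} can be copied to $R$.

The comparison with $\bL$ rests on a similar observation. If $\tilde A\in F_{\om_j}$ is a lift of $A\in\sW_j$, then $u\tilde A$ equals $A(u)e^{\om_j}$ modulo lower weights, for every $u\in\cU$. So \eqref{FK} is the only vertex operator that we ever have to evaluate.

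\section{Vertex operators on the coordinate ring}\label{direct}

Put
\[
E_i(z)=\exp\Bigl(-\sum_{n>0}\rho_n(\om_i)\frac{z^{-n}}n\Bigr).
\]
This is an exponential of degree-lowering derivations, hence an algebra homomorphism $R\to R[z^{-1}]$. For $A\in\sW_i$ define a field of degree $\om_i$ on $R$ by
\begin{equation}\label{Phi}
\Phi(A,z)B=z^{(\om_i,\mu)}A(z)\cdot E_i(z)B,\qquad B\in R_\mu .
\end{equation}

\begin{lem}\label{product}
Let $A^k\in\sW_{i_k}$ for $k=1,\dots,s$. Then
\begin{multline}\label{prod}
\Phi(A^1,z_1)\cdots\Phi(A^s,z_s)1\\
=\prod_{k<l}\iota_{z_k,z_l}(z_k-z_l)^{(\om_{i_k},\om_{i_l})}\cdot A^1(z_1)\cdots A^s(z_s).
\end{multline}
\end{lem}

\begin{proof}
For $B\in\sW_j$, Lemma \ref{fund}(a) gives $E_i(z)B(w)=(1-w/z)^{(\om_i,\om_j)}B(w)$. Since $E_i(z)$ is multiplicative, the formula follows by induction on $s$.
\end{proof}

\begin{thm}\label{A}
The ring $R=\gW^*$ is a $P/Q$-graded VOA with vacuum $1$ and translation operator $\pa$. It is generated by the fields
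\begin{equation}\label{Y}
Y(A,z)B=\epsilon(\om_i,\mu)\,\Phi(A,z)B,\qquad A\in\sW_i,\ B\in R_\mu .
\end{equation}
More precisely, if $\la=\om_{i_1}+\dots+\om_{i_s}$, then $R_\la$ is spanned by the vectors $A^1_{(n_1)}\cdots A^s_{(n_s)}1$ with $A^k\in\sW_{i_k}$.
\end{thm}

\begin{proof}
We read off the three hypotheses of Theorem \ref{exist} from \eqref{prod}.

\emph{Spanning.} The scalar factor in \eqref{prod} is invertible. So the coefficients of the left side span the same space as those of $A^1(z_1)\cdots A^s(z_s)$. As the $A^k$ vary, this space is $R_{\om_{i_1}}\cdots R_{\om_{i_s}}=R_\la$, by Lemma \ref{fund}(b) and Theorem \ref{kato}. It therefore suffices to check the other two hypotheses on the series $\Psi=\Phi(A^1,z_1)\cdots\Phi(A^s,z_s)1$.

\emph{Locality.} Let $A\in\sW_i$, $B\in\sW_j$ and $n=-(\om_i,\om_j)$. By \eqref{prod}, the series $\iota_{z,w}(z-w)^n\Phi(A,z)\Phi(B,w)\Psi$ does not change when $(A,z)$ and $(B,w)$ are exchanged. This is locality with factor $e^{-\pi\ii n}=e^{\pi\ii(\om_i,\om_j)}$.

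\emph{Translation.} We have $\pa A(z)=\pa_zA(z)$, and $\sum_k\pa_{z_k}$ kills the scalar factor in \eqref{prod}. So $\pa\Psi=\sum_k\pa_{z_k}\Psi$. The same identity for $\Phi(A,z)\Psi$ then gives $[\pa,\Phi(A,z)]\Psi=\pa_z\Phi(A,z)\Psi$.

Thus $R$ is a $P$-graded VOA. Since $\Phi(A,z)1=A(z)$, the field of $A\in\sW_i$ is $\Phi(A,z)$. Now take the $\epsilon$-twist, which only rescales the spanning vectors.
\end{proof}

\begin{rem}
Theorem \ref{kato} holds for every simple $\fg$. Normalize the form so that short roots have square length $2$, and use coroots in Section \ref{weyl}. Then the same proof gives Theorem \ref{A} in all types.
\end{rem}

\section{The filtration and the multiplication formula}\label{compare}

\subsection{The filtration}
Let $F_\la$ be the largest $\fg[t]$-submodule of $\bL$ whose weights are all at most $\la$. Put $F_{<\la}=\sum_{\mu<\la}F_\mu$ and $\gr\bL=\bigoplus_\la F_\la/F_{<\la}$, with $\la,\mu\in P_+$. Iterating \eqref{comm} gives
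\begin{equation}\label{cov}
u\,Y(a,z)b=\sum Y(\tau_z(u')a,z)\,u''b,\qquad u\in\cU .
\end{equation}

\begin{lem}\label{filt}
One has $(F_\la)_{(n)}F_\mu\subset F_{\la+\mu}$ for all $n$.
\end{lem}

\begin{proof}
By \eqref{cov}, the span of all $a_{(n)}b$ with $a\in F_\la$ and $b\in F_\mu$ is a submodule. Its weights are at most $\la+\mu$.
\end{proof}

Since $Ta=a_{(-2)}\vac$, the operator $T$ also preserves the filtration. So $\gr\bL$ inherits the structure of a $P/Q$-graded VOA.

\subsection{The symbol map}
Let $\langle e^\la|a\rangle$ be the coefficient of $1\otimes e^\la$ in $a\in\bL$. The \emph{symbol} of $a$ is the functional
\[
\sigma_\la(a)(u)=\langle e^\la|ua\rangle,\qquad u\in\cU .
\]
The map $\sigma_\la$ commutes with $\fg[t]$. It sends vectors of degree $(\la,\la)/2+d$ to functionals supported in degree $d$. The values $\sigma_\la(a)(yu)$, for monomials $y$ in $t\fh[t]$, are the Taylor coefficients of the weight $\la$ component of $ua$, up to nonzero constants. Hence
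\begin{equation}\label{ker}
\sigma_\la(a)=0\iff\la\text{ is not a weight of }\cU a .
\end{equation}

\begin{rem}
The condition $\sigma_\mu(a)=0$ says that $a$ is orthogonal to the thick Demazure module $\mathrm U(\fg[t^{-1}])e^\mu$ under the contravariant form. By \eqref{ker}, $F_\la$ is the orthogonal complement of the sum of these modules over dominant $\mu\not\le\la$. So $F_\la$ is the filtration dual to that of \cite{KL}, denoted $F_\la^\dag$ in \cite{FM2}.
\end{rem}

\begin{prop}\label{onto}
The map $\sigma_\la$ sends $F_\la$ onto $R_\la$, with kernel $F_{<\la}$.
\end{prop}

\begin{proof}
Let $\pi$ be a finite lower set of $(P_+,\le)$, and let $F_\pi$ be the largest submodule of $\bL$ whose dominant weights lie in $\pi$. It is a graded subspace. Let $\la$ be maximal in $\pi$, and let $\al>0$. Neither $\la+\al$ nor its reflection $\la-((\la,\al)+1)\al$ is a weight of $F_\pi$. So the symbols $\sigma_\la(a)$, $a\in F_\pi$, satisfy \eqref{R}. By \eqref{ker} we get an injection
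\[
\sigma_\la:F_\pi/F_{\pi\setminus\{\la\}}\hookrightarrow R_\la ,
\]
which shifts degrees by $(\la,\la)/2$.

Include the pair $\pi\setminus\{\la\}\subset\pi$ in a chain of lower sets that starts from $\emptyset$, grows by one element at a time and exhausts $P_+$. The corresponding submodules exhaust $\bL$. Theorem \ref{char} now forces all the injections in the chain to be bijective.

Taking $\pi=\{\mu\le\la\}$ gives $\sigma_\la(F_\la)=R_\la$. For general $\pi$ it follows that $F_\pi=F_\la+F_{\pi\setminus\{\la\}}$, so $F_\pi=\sum_{\mu\in\pi}F_\mu$ by induction. The case $\pi=\{\mu<\la\}$ identifies the kernel.
\end{proof}

For each $i$ choose a linear section $A\mapsto\tilde A$ of $\sigma_{\om_i}:F_{\om_i}\to R_{\om_i}$ over $\sW_i$.

\begin{prop}\label{inter}
For $A\in\sW_i$ and $b\in F_\mu$ one has
\[
\sigma_{\om_i+\mu}\bigl(Y(\tilde A,z)b\bigr)=Y(A,z)\,\sigma_\mu(b).
\]
\end{prop}

\begin{proof}
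The functional $A$ vanishes on $t\fh[t]\cdot\cU$. So the weight $\om_i$ component of $u\tilde A$ has no Taylor coefficient other than the constant one, and it equals $A(u)e^{\om_i}$. All other components have lower weights, and all weights of $\cU b$ are at most $\mu$. Hence \eqref{cov} and \eqref{FK} give
\begin{align*}
\langle e^{\om_i+\mu}|u\,Y(\tilde A,z)b\rangle
&=\sum A(\tau_zu')\,\langle e^{\om_i+\mu}|Y(e^{\om_i},z)u''b\rangle\\
&=\epsilon(\om_i,\mu)z^{(\om_i,\mu)}\sum A(z)(u')\,\bigl(E_i(z)\sigma_\mu(b)\bigr)(u'').
\end{align*}
By \eqref{Phi} and \eqref{Y}, this is the value of $Y(A,z)\sigma_\mu(b)$ at $u$.
\end{proof}

\subsection{Multiplication}
Following \cite{FM2}, put $G_0=\bC\vac$ and
\[
G_\la=\sum_{\mu<\la}G_\mu+\sum_{i:\ \la-\om_i\in P_+}\operatorname{span}\{\tilde A_{(n)}b:\ A\in\sW_i,\ b\in G_{\la-\om_i},\ n\in\mathbb Q\}.
\]

\begin{thm}\label{B}
{\rm(a)} The symbols define an isomorphism $\gr\bL\to\gW^*$ of $\fg[t]$-modules and of $P/Q$-graded VOAs.

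{\rm(b)} One has $G_\la=F_\la$ for all $\la\in P_+$.

{\rm(c)} Let $\la=\om_{i_1}+\dots+\om_{i_s}$ and $A^k\in\sW_{i_k}$. Put $c=\prod_{k<l}\epsilon(\om_{i_k},\om_{i_l})$. Then
\begin{multline*}
\sigma_\la\Bigl(\prod_{k<l}\iota_{z_k,z_l}(z_k-z_l)^{-(\om_{i_k},\om_{i_l})}\;Y(\tilde A^1,z_1)\cdots Y(\tilde A^s,z_s)\vac\Bigr)\\
=c\,A^1(z_1)\cdots A^s(z_s).
\end{multline*}
In particular, the left side is independent of the lifts and contains no negative powers of the $z_k$.
\end{thm}

\begin{proof}
We have $\sigma_0(\vac)=1$. So Proposition \ref{inter} gives
\[
\sigma_\la\bigl(\tilde A^1_{(n_1)}\cdots\tilde A^s_{(n_s)}\vac\bigr)=A^1_{(n_1)}\cdots A^s_{(n_s)}1 .
\]
Together with \eqref{prod}, this proves (c).

By Theorem \ref{A}, the same equality shows that $\sigma_\la(G_\la)=R_\la$. Lemma \ref{filt} gives $G_\la\subset F_\la$. By induction on $\la$, the kernel $F_{<\la}$ of $\sigma_\la$ on $F_\la$ lies in $G_\la$. This proves (b).

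By Proposition \ref{onto}, the map in (a) is an isomorphism of $\fg[t]$-modules. Use it to transport the VOA structure of $\gr\bL$ to $R$. This structure and the one of Theorem \ref{A} have the same vacuum, locality factor and generating fields $Y(A,w)$. The usual uniqueness argument shows that they agree. Indeed, the two translation operators kill $1$ and have the same commutators with the $Y(A,w)$, so they are equal. Let $\chi(z)$ be the difference of the two fields attached to a homogeneous element. It kills $1$ and is local with every $Y(A,w)$. If $\chi(z)C=0$, then locality gives $\chi(z)Y(A,w)C=0$. Hence $\chi(z)=0$.
\end{proof}

Theorem \ref{A}, Lemma \ref{filt} and Theorem \ref{B} together give (i)--(iv).

\section{Semi-infinite Pl\"ucker relations}\label{pluecker}

Put $m_{ij}=-(\om_i,\om_j)$.

\begin{cor}\label{rel}
Let $s\ge1$, and take finitely many $A^l\in\sW_i$ and $B^l\in\sW_j$. Then
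\[
\sum_l\tilde A^l_{(m_{ij}-s)}\tilde B^l\in F_{<\om_i+\om_j}
\iff
\sum_l\bigl(\pa_z^{s-1}A^l(z)\bigr)B^l(z)=0 .
\]
\end{cor}

\begin{proof}
Since $E_i(z)$ fixes $\sW_j$, Proposition \ref{inter} shows that the symbol of the vector on the left is
\[
\frac{\epsilon(\om_i,\om_j)}{(s-1)!}\sum_l(\pa^{s-1}A^l)\,B^l .
\]
The series on the right is $e^{z\pa}$ applied to the last sum. Now use Proposition \ref{onto}.
\end{proof}

The forward implication is \cite[Theorem 5.5]{FM2}. In type $A$, the ideal of relations of $\gW^*$ is generated by the coefficients of certain series of the form $\sum_l(\pa_z^{s-1}A^l(z))B^l(z)$, by \cite[Proposition 2.9 and Corollary 3.22]{FM1}. The backward implication shows that all these relations come from vertex operators. This recovers the result of \cite[Section 6]{FM2} that the vertex relations are defining in type $A$. We do not address the corresponding conjecture of \cite{FM2} in types $D$ and $E$.

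\end{document}
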